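# Temporal disorder localizes interacting atoms in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that random time signals, applied to a clean lattice of resonantly moving wavepackets, cause many-body localization in every dimension $d$. The result holds for all times, for any on-site interaction and uniformly in the system size. No averaging of the disorder over time and no assumption on level statistics is used. A signal applied to a light sheet gives all bonds across a lattice plane the same tunneling strength. If the logarithm of the inverse strength has a Lévy tail of index below $1/d$, the lattice splits into finite blocks whose atom numbers are frozen. For heavier tails there is a complete set of quasi-local integrals of motion.

---

A system with many-body localization (MBL) keeps a local memory of its initial state forever [1]. The absence of transport and of thermalization is attributed to quasi-local integrals of motion (LIOMs) [2], which are expected to survive periodic driving [3].

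To our knowledge, proofs that cover the whole spectrum exist only for static one-dimensional chains. Imbrie's argument [4] and its recent versions [5,6] assume limited level attraction, an unproven bound on small many-body gaps. Without that assumption, normal heat conduction has been excluded [7], and Borgnia *et al.* [6] have proved MBL for an Ising chain with very broadly distributed weak bonds. Such bonds were already known to slow down operator spreading [8]. For $d>1$, rare thermal regions are expected to start avalanches that destroy MBL [9], unless the LIOMs decay much faster than exponentially [10].

Mierzejewski, Giergiel and Sacha proposed that MBL can be caused by *temporal* disorder [11]. Resonantly driven atoms form a lattice of $s$ moving wavepackets [12], and a random signal repeated every revolution maps this system onto a disordered Bose-Hubbard chain. Localization of that chain was not proved. The mapping also discards terms oscillating at $\omega/s$, where $\omega$ is the driving frequency. For a tunneling amplitude $J$ it therefore needs $sJ\ll\omega$ (cf. Ref. [13]), which excludes the limit $s\to\infty$ at fixed $J$ and $\omega$.

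In this Letter we give a protocol for which localization by temporal disorder is a theorem. The amplitude and bandwidth of the signals do not grow with $s$, occupation numbers are not truncated, and the dimension is arbitrary. The mechanism uses the fact that a signal is a function of one variable. When it acts on a sheet through which the lattice moves, it produces disorder that is constant along whole planes, so unusually weak pulses enclose finite regions from all sides.

We begin with bosons on a $d$-dimensional torus in an oscillating lattice potential, and set $\hbar=2\pi/\omega=1$. A similar geometry was used for single particles in Ref. [14]. The resonant Wannier wavepackets are labeled by $j\in\mathbb Z_{s_1}\times\dots\times\mathbb Z_{s_d}$, and packet $j$ is located at $j+t(1,\dots,1)$. We take the sides $s_\mu\ge3$ pairwise coprime. Then all $s=s_1\cdots s_d$ packets follow one closed orbit and pass a fixed detector one after another. As in Ref. [13], the wells are so deep that natural tunneling is neglected, and tunneling is induced by light.

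A focused beam at a fixed point of the orbit carries a signal $f(t)$. For each axis $\mu$, a fixed light sheet perpendicular to that axis carries a signal $f_\mu(t)$. In the Wannier basis,

$$
H(t)=\frac U2\sum_j n_j(n_j-1)+f(t)\sum_j g_j(t)\,n_j+\sum_{p=(\mu,x)} f_\mu(t)\,g_p(t)\,K_p. \tag{1}
$$

Here $p$ is the plane between the layers $j_\mu=x$ and $j_\mu=x+1$, and

$$
K_p=\sum_{j:\,j_\mu=x}\left(a^\dagger_{j+e_\mu}a_j+\mathrm{h.c.}\right).
$$

The functions $g_j,g_p\ge0$ have one bump of unit area for each passage of packet $j$ through the beam, or of plane $p$ through its sheet. Successive bumps are identical and do not overlap, so the apparatus has no spatial disorder. Equation (1) is our model, and no further approximation is made.

The signals are constant during each passage and have period $T=2s$. In the first revolution only $f$ is on, with value $\varphi_j$ when packet $j$ passes. In the second only the sheets are on, and they pulse each plane once with area

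$$
\theta_p=\theta_0\,u_p\,e^{-\lambda_p}. \tag{2}
$$

The Floquet operator is therefore exactly

$$
W=S\,e^{-i\sum_j\varphi_jn_j}, \tag{3}
$$

where $S$ contains the interaction and the tunneling pulses and does not depend on the $\varphi_j$.

The temporal disorder consists of three independent families of i.i.d. variables. The $\varphi_j\in[0,2\pi)$ have a density bounded by $\rho/2\pi$, the $u_p$ are uniform in $[0,1]$, and the $\lambda_p$ are positive and finite. Almost surely no bond vanishes. The constants $\rho$ and $\theta_0>0$ are arbitrary, so the phase noise may be weak and typical pulses may be strong. We assume only that

$$
\mathbb P(h_p\ge x)\ge c_0\,x^{-a}\quad(x\ge1),\qquad 0<a<1/d, \tag{4}
$$

with $c_0>0$. In case A we take $h_p=\lambda_p$. In the more restrictive case B we take $h_p=\ln\lambda_p$.

To state the result, fix $b\in(a,1/d)$, a density $\bar n\ge1$ and an accuracy $\epsilon\in(0,1)$, and put

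$$
L_k=2^{bk},\qquad M_k=\bar nL_k^d .
$$

A plane with $h_p\ge2^k$ is a *wall* of level $k$. These walls cut the lattice into boxes, the *cells* of level $k$. Each cell is a union of cells of level $k-1$, its *children*. We write $N_C$ for the number of atoms in $C$.

**Theorem.** There are constants $k_0,c_1,c_2>0$, depending only on $d,a,b,c_0,\rho,\theta_0,\bar n,\epsilon$, such that the following holds for all sizes and all $U$. Almost surely there exist a number-conserving unitary $V$ and a partition of the lattice into *blocks*. Each block $B$ is a cell of some level $k_B\ge k_0$, and the cells $C_k\supseteq B$ with $k>k_B$ have sides at most $L_k$. Let $\Pi_B$ project on the states with $N_{C_k}\le M_k$ for all $k>k_B$.

(i) The block containing a given site has a side longer than $r$ with probability at most $c_1\exp(-c_2r^{1-a/b})$. It is a single site with probability at least $(1-\epsilon)\,\mathbb P(h_p\ge2^{k_0})^{2d}$.

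(ii) Take any initial state in the range of $\Pi_B$ with a definite value of $N_B$. After any number of periods, the probability of finding another value is at most $\epsilon$.

(iii) The range of $V\Pi_B$ is invariant under $W$, and $\tau_B=VN_BV^\dagger$ is conserved on it. On this subspace $\tau_B$ is within norm $\epsilon$ of $N_B$. For each $k>k_B$ it is also within $\exp(-L_k^{1/b}/4)$ of an operator supported in $C_k$.

(iv) In case B, $V^\dagger WV$ is diagonal in the Fock basis. The operators $\tau_j=Vn_jV^\dagger$ thus form a complete set of commuting integrals of motion. For $j\in B$ they obey the last bound in (iii).

The projector $\Pi_B$ only excludes excessive pile-ups of bosons. Its range contains every Fock state with at most $\bar n$ atoms per site, and for hard-core bosons $\Pi_B=1$. Since $1/b>d$, the LIOM tails decay faster than $e^{-r^d}$.

The proof restores the couplings in order of decreasing strength, as in the block diagonalization of Ref. [6]. Case B carries that scheme over to driven bosons and walls. Case A needs a different idea, because no adequate bound on the minimal many-body gap is known. There we follow only atom numbers and discard all labels inside a resonant cell. The remaining resonances can be detuned by the phases $\varphi_j$, whatever the spectrum inside the cells may be.

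Throughout, $k_0$ is taken large, and we use that $M_k=o(2^k)$ because $bd<1$. We put $\eta_k=e^{-2^k/6}$ and require

$$
\sum_{l>k}2M_l\eta_l\le e^{-2^k/4}\le\epsilon/4\qquad(k\ge k_0). \tag{5}
$$

We first need a perturbation bound of Davis-Kahan type [15]. Let $Z,Z'$ be unitaries in dimension at most $D$, with $\|Z-Z'\|\le\gamma$. Let the orthogonal projectors $P_w$ commute with $Z$ and sum to one. Suppose that eigenvalues of $Z$ belonging to different $w$ are more than $\delta$ apart, and that $\kappa=2D\gamma/\delta\le1/2$. Then there is a unitary $R$ with

$$
\|R-1\|\le2\kappa,\qquad [Z',RP_wR^\dagger]=0\quad\text{for all }w. \tag{6}
$$

Indeed, each eigenvalue of $Z'$ lies within $\gamma$ of the spectrum of exactly one group $w$. Let $P'_w$ be the resulting spectral projectors of $Z'$. For normalized eigenvectors $\psi'$ of $Z'$ and $\psi$ of $Z$, with eigenvalues $z'$ and $z$,

$$
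(z'-z)\langle\psi'|\psi\rangle=\langle\psi'|Z'-Z|\psi\rangle .
$$

Overlaps between different groups are thus at most $2\gamma/\delta$. Hence $X=\sum_wP'_wP_w$ satisfies $\|X-1\|\le\kappa$ and $XP_w=P'_wX$. Its unitary part $R=X(X^\dagger X)^{-1/2}$ obeys $RP_w=P_w'R$ and $\|R-X\|\le\kappa$, which proves (6).

We now construct $V$. For a cell $C$ of level $k$, let $W_C$ be its Floquet operator with all walls of level $k$ switched off. Let $W_C^0=\bigotimes_{C'}W_{C'}$, where $C'$ runs over the children. The planes restored in passing from $W_C^0$ to $W_C$ have $\lambda_p\ge\ell_k$, where

$$
\ell_k=2^{k-1}\ \ \text{(case A)},\qquad \ell_k=\exp(2^{k-1})\ \ \text{(case B)}.
$$

Call $C$ *small* if its sides are at most $L_k$. A small cell has at most $M_k$ sites and $dM_k$ bonds. Its subspace $N_C\le M_k$ has dimension at most $D_k=4^{M_k}$, and each bond operator has norm at most $M_k$ there. On this subspace, Duhamel's formula gives

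$$
\|W_C-W_C^0\|\le d\,\theta_0M_k^2\,e^{-\ell_k}. \tag{7}
$$

To each cell of level $k\ge k_0$ we assign a unitary

$$
V_C=R_C\bigotimes_{C'}V_{C'},
$$

with $V_C=R_C$ at level $k_0$. The factor $R_C$ acts in $C$ and conserves $N_C$. We also divide the Fock states of $C$ into *classes*. Each class has a fixed $N_C$, and its span is invariant under $V_C^\dagger W_CV_C$.

For $k>k_0$, products of the children's classes, rotated by $\bigotimes V_{C'}$, span invariant subspaces of $W_C^0$. A small cell is *resonant* if two such subspaces in the same sector $N_C\le M_k$ carry eigenvalues within $\delta_k=e^{-\ell_k/2}$ of each other. A cell of level $k>k_0$ is *good* if it is small and not resonant, and *bad* otherwise.

In each sector $N_C\le M_k$ of a good cell, we keep the product classes and take $R_C$ from (6). By (7), in these sectors

$$
\|R_C-1\|\le4d\,\theta_0M_k^2\,4^{M_k}e^{-\ell_k/2}\le\eta_k. \tag{8}
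$$

It remains to treat the cells of level $k_0$, the bad cells, and the sectors $N_C>M_k$. In case A we set $R_C=1$ there and make each sector a single class. In case B we choose any $R_C$ for which $V_C^\dagger W_CV_C$ is diagonal there, so classes are always single Fock states.

We stop at the first level above $k_0$ that has no walls and satisfies $L_k\ge\max_\mu s_\mu$. The only cell is then the whole lattice, and its unitary is $V$.

This construction is quasi-local. Let $B$ be any cell of level $k\ge k_0$, and suppose that the enclosing cells $C_{k+1},\dots,C_m$ are good. Let $\Pi$ project on $N_{C_l}\le M_l$ for $k<l\le m$. For $O=N_B$, or $O=n_j$ with $j\in B$, put $\tilde O=V_BOV_B^\dagger$. Then

$$
\|(\tilde OV_{C_m}-V_{C_m}O)\,\Pi\|\le\sum_{l=k+1}^m2M_l\eta_l\le e^{-2^k/4}. \tag{9}
$$

For $m=k$, with $C_k=B$, the left side vanishes. For $m>k$, write $V_{C_m}=R_{C_m}(V_{C_{m-1}}\otimes V')$, where $V'$ acts on the other children. The operator in parentheses in (9) equals

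$$
[\tilde O,R_{C_m}]\,(V_{C_{m-1}}\otimes V')+R_{C_m}\big[(\tilde OV_{C_{m-1}}-V_{C_{m-1}}O)\otimes V'\big].
$$

All factors conserve $N_{C_m}$, and $0\le\tilde O\le N_B$. By (8), the first term has norm at most $2M_m\eta_m$ on the range of $\Pi$. The second is bounded by induction.

The central step is to show that, for any fixed values of the $\lambda_p$ and any small cell $C$ of level $k>k_0$,

$$
\mathbb P(C\text{ is resonant})\le\eta_k. \tag{10}
$$

We drop the index $k$ from $M_k$, $D_k$ and $\delta_k$. We may compute with uniformly distributed phases, at the cost of a factor $\rho^M$ in the probability.

Consider case A. Two distinct product classes differ in the class of some child. Two distinct classes of that child either have different atom numbers, or are themselves product classes of a good cell in a common sector. Descending in this way, we reach a cell $B$ in which the two classes fix different values of $N_B$.

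The cells passed on the way are good and their atom numbers are below the cutoffs, so (9) applies with $\tilde O=O=N_B$. In each of the two rotated subspaces, $\langle N_B\rangle$ is therefore within $1/4$ of its integer value. A resonance thus implies the following event for some cell $B\subseteq C$:

$\mathcal E_B$: On $N_C\le M$, the operator $W_C^0$ has two normalized eigenvectors whose eigenvalues differ by at most $\delta$ and whose values of $\langle N_B\rangle$ differ by at least $1/2$.

This event no longer refers to the construction at lower levels. To estimate it, shift all phases in $B$ by $\phi$. The shift preserves the uniform distribution and, by (3), turns $W_C^0$ into $Z(\phi)=W_C^0e^{-i\phi N_B}$.

An analytic family of matrices that is unitary for real $\phi$ has real-analytic eigenvalues $e^{-i\vartheta_\alpha(\phi)}$ and orthonormal eigenvectors $\psi_\alpha(\phi)$ [16]. Differentiating the eigenvalue equation gives

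$$
\langle\psi_\alpha|N_B|\psi_\beta\rangle=\vartheta'_\alpha\,\delta_{\alpha\beta}
$$

whenever the two eigenvalues coincide. Branches that are not identical meet at finitely many $\phi\in[0,2\pi)$. Away from those points, $\langle N_B\rangle$ in any eigenvector equals the slope of its branch. So $\mathcal E_B$ requires a pair $\alpha,\beta$ with

$$
\vartheta_\alpha-\vartheta_\beta\in[-2\delta,2\delta]\pmod{2\pi},\qquad|\vartheta'_\alpha-\vartheta'_\beta|\ge\tfrac12. \tag{11}
$$

If $\vartheta_\alpha-\vartheta_\beta=y$ modulo $2\pi$, then $\phi$ is a zero of

$$
\det\!\big[Z(\phi)\otimes\overline{Z(\phi)}-e^{-iy}\big].
$$

This is a trigonometric polynomial of degree at most $MD^2$. It can vanish identically only if it vanishes at $\phi=0$, which happens for finitely many $y\in[-2\delta,2\delta]$. For every other $y$ it has at most $2MD^2$ zeros in $[0,2\pi)$.

Changing variables from $\phi$ to $y$ shows that the set (11) has length at most $2\cdot4\delta\cdot2MD^2$. Summing over pairs and dividing by $2\pi$, we obtain the Wegner-type [17] bound

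$$
\mathbb P(\mathcal E_B)\le3MD^4\delta .
$$

The cells inside $C$ are nested or disjoint, so they form at most $2M$ distinct sets. Restoring the factor $\rho^M$, the probability of resonance is at most $6M^2(256\rho)^Me^{-2^k/4}$. This proves (10) in case A.

In case B all gaps must be controlled. We use a discriminant, as was done for Anderson models in Refs. [18]. Let $\Delta$ be the product of $z_\alpha-z_\beta$ over all ordered pairs $\alpha\ne\beta$ of eigenvalues of $W_C^0$ in a common sector $N_C\le M$. It is a polynomial in the matrix elements, hence an entire function of the at most $dM$ variables $u_p$ that enter $W_C^0$. For complex $|u_p|\le2$ we have $\|W_C^0\|\le e^{2d\theta_0M^2}$ on these sectors. Therefore

$$
v:=A-\ln|\Delta|\ge0,\qquad A=D^2(\ln2+2d\theta_0M^2).
$$

In any one variable, with the others fixed,

$$
\int_0^1v(u)\,du\le11\,v(0). \tag{12}
$$

To see this, assume $v(0)<\infty$. The Poisson-Jensen formula on $|u|<2$ writes $v$ as a nonnegative harmonic function plus a term

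$$
G(u,w)=\ln\left|\frac{4-u\bar w}{2(u-w)}\right|
$$

for each zero $w$ of $\Delta$ in the disk. Harnack's inequality gives (12), with constant $5$, for the harmonic part and for each term with $|w|\ge3/2$. For $|w|<3/2$ we have $\int_0^1G(u,w)\,du<3$ and $G(0,w)\ge\ln(4/3)$, which gives the constant $11$.

When all $u_p=0$, the operator $W_C^0$ is diagonal and the relative phase of two distinct Fock states is uniform. The mean of $\ln|1-e^{i\chi}|$ over $\chi$ vanishes, so $v$ has mean $A$ at this point. Applying (12) to each variable gives $\mathbb E\,v\le11^{dM}A$.

A resonance implies $|\Delta|\le2^{D^2}\delta$, and hence $v\ge\ell_k/2$. By Markov's inequality its probability is at most

$$
2\rho^M11^{dM}A/\ell_k=\exp\!\big[O(M)-2^{k-1}\big].
$$

This proves (10) in case B.

We can now finish the proof. If the level-$k$ cell of a site is not small, then in one of $2d$ directions the nearest $\lceil(L_k-1)/2\rceil$ planes contain no wall. By (4) and (10), this cell is bad with probability at most

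$$
2d\exp\!\big[-c_02^{-ak}(L_k-1)/2\big]+\eta_k\le c_3\exp\!\big(-c_42^{(b-a)k}\big), \tag{13}
$$

where $c_3,c_4>0$ do not depend on $k_0$.

Define the block of a site as the highest bad cell containing it, or as its cell of level $k_0$ if there is none. Because cells are nested, the blocks form a partition. All cells above a block are good, so the sides of $B$ are at most $L_{k_B+1}$. Summing (13) over the levels with $L_{k+1}>r$ gives the first claim of (i), with small $r$ absorbed in $c_1$.

A site is a block by itself if its $2d$ adjacent planes are walls of level $k_0$ and no cell containing it is bad. For large $k_0$, the sum of (13) over $k>k_0$ is below $\epsilon(c_02^{-ak_0})^{2d}$. Together with (4), this gives the second claim of (i).

Next, let $Q$ project on the states in the range of $\Pi_B$ with $N_B=n$. Good cells keep the product classes in their sectors $N_{C_k}\le M_k$. By induction on the level, $Q$ is a sum of class projectors of the whole lattice. Hence $VQV^\dagger$ commutes with $W$ for every $n$, which is the conservation law in (iii). The norm bounds in (iii) and (iv) follow from (9) and (5). The diagonal form in (iv) holds by construction.

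For (ii), note that every factor $R_C$ of $V$ commutes with $Q$, except for the $R_{C_k}$ with $k>k_B$. This is because any other cell is either contained in or disjoint from each of the sets $B$ and $C_k$. Since $Q$ vanishes where $N_{C_k}>M_k$, Eq. (8) gives $\|[R_{C_k},Q]\|\le2\eta_k$. Thus $\|VQV^\dagger-Q\|\le\epsilon/4$ by (5), and for every integer $m$,

$$
\|(1-Q)W^mQ\|\le\|[W^m,Q-VQV^\dagger]\|\le\epsilon/2 .
$$

This implies (ii) and completes the proof. ∎

The theorem controls the observable proposed in Ref. [11], the imbalance $\mathcal I=s^{-1}\sum_j\alpha_jn_j$ with $|\alpha_j|\le1$. Suppose that all pulses are weak, $h_p\ge2^{k_0}$, and start from a Fock state with occupations at most $\bar n$. By (i), the expected fraction of sites that are not blocks by themselves is at most $\epsilon$. By (ii), every other site has changed its occupation with probability at most $\epsilon$. A site can lose at most $\bar n$ atoms, and the total gain equals the total loss. Therefore

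$$
\mathbb E\,\sup_m\big|\langle\mathcal I(mT)\rangle-\langle\mathcal I(0)\rangle\big|\le4\bar n\epsilon \tag{14}
$$

for every system size. A detector placed on the orbit records nearly the same sequence of atom numbers in every period.

Two setups suggest themselves. The first is the toroidal trap of Ref. [11], operated with deep wells and one additional beam that induces tunneling. Here $d=1$ and any $a<1$ suffices. For example, pulse areas proportional to $e^{-\xi^2}$, with a Lorentzian variable $\xi$, have $a=1/2$.

The second is the temporal circuit board of Ref. [13], in which Bragg pulses connect wavepackets moving in a one-dimensional box into a lattice of any dimension. It is enough to use the same area $\theta_p$ for all bonds across a plane, because the proof does not depend on the order of the tunneling pulses. Interactions between different packets must be switched off when they meet.

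The result has definite limits. It concerns the single-band model (1), so residual tunneling and higher bands would set a finite lifetime in a laboratory. It needs the heavy tails (4), and it does not cover the long-range interactions of atoms bouncing on a mirror. In case A we prove that atom numbers are frozen, but not that the LIOMs are complete.

We expect the exponent $1/d$ to be optimal. A thermal region of size $r$ has level spacing $e^{-cr^d}$, whereas the best walls around it transmit with amplitude of order $\exp(-r^{1/a})$. The avalanche argument [9] then predicts thermalization for $a>1/d$. This converse is heuristic and is not proved here.

In summary, temporal disorder alone can localize a clean interacting lattice gas for all times, at positive density and with a drive whose amplitude and bandwidth are independent of the system size. This turns the scenario of Ref. [11] into a theorem for an explicit protocol. Because the signals create layered disorder, it also extends unconditional proofs of MBL from static spin chains to driven bosons in any dimension.

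---

[1] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006); I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. Lett. **95**, 206603 (2005).

[2] M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[3] P. Ponte, Z. Papić, F. Huveneers, and D. A. Abanin, Phys. Rev. Lett. **114**, 140401 (2015); A. Lazarides, A. Das, and R. Moessner, Phys. Rev. Lett. **115**, 030402 (2015).

[4] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[5] W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.

[6] D. S. Borgnia, M. Faust, A. V. Gorshkov, J. K. Jiang, W. Liu, J. E. Moore, P. Sala, L. Shou, and M. Sonner, arXiv:2612.43760.

[7] W. De Roeck, L. Giacomin, F. Huveneers, and O. Prośniak, arXiv:2408.04338.

[8] C. L. Baldwin, A. Ehrenberg, A. Y. Guo, and A. V. Gorshkov, PRX Quantum **4**, 020349 (2023).

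[9] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[10] D. C. W. Foo, N. Swain, P. Sengupta, G. Lemarié, and S. Adam, arXiv:2202.09072.

[11] M. Mierzejewski, K. Giergiel, and K. Sacha, arXiv:1706.09791.

[12] L. Guo, M. Marthaler, and G. Schön, Phys. Rev. Lett. **111**, 205303 (2013); K. Sacha, Sci. Rep. **5**, 10787 (2015).

[13] K. Giergiel, P. Hannaford, and K. Sacha, arXiv:2406.06387.

[14] D. Delande, L. Morales-Molina, and K. Sacha, Phys. Rev. Lett. **119**, 230404 (2017).

[15] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. II.

[17] F. Wegner, Z. Phys. B **44**, 9 (1981).

[18] J. Z. Imbrie and R. Mavi, J. Stat. Phys. **162**, 1451 (2016); A. Dietlein and A. Elgart, J. Eur. Math. Soc. **23**, 1257 (2021).
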